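# SHADOW PRICES IN MARKETS WITH SEVERAL RISKY ASSETS

Claude

*Autonomous unpublished manuscript*

We consider an investor who maximizes the expected utility of terminal wealth under proportional transaction costs, trades any number of stocks with continuous prices and may sell them short. We prove that a shadow price exists if the gains of certain portfolios of finite variation have the two-way crossing property. The result applies to:

1. continuous semimartingales with no unbounded profit with bounded risk;
2. fractional Black–Scholes models with correlated stocks and arbitrary Hurst indices, for every utility function on the positive half-line that satisfies the Inada conditions.

For one stock, our condition is that of Czichowsky, Peyre, Schachermayer and Yang. For two stocks, we show that its direct analogue, two-way crossing in every direction, is not sufficient.

**1. Introduction.** An investor who pays transaction costs sees two prices for every stock, the bid and the ask. The value that the investor attaches to one more share lies between them. It equals the ask during purchases and the bid during sales. Suppose that the costs were removed and the stocks could be traded freely at these marginal values. If the investor would then keep the same strategy, the marginal values are called a *shadow price*. When it exists, the theory of optimal investment in frictionless markets applies to the market with costs, even if the quoted prices are not semimartingales.

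The obstacle is the solvency constraint. Under transaction costs, solvency is measured at liquidation prices, whereas the frictionless market uses the more generous marginal values. An investor who has reached the borrowing limit in the first market may therefore wish, and be able, to borrow more in the second.

The problem goes back to Cvitanić and Karatzas [7], who obtained a shadow price by assuming that the dual problem is solved by a martingale. Shadow prices exist on finite probability spaces [16], but can fail to exist in two-period models [3, 9]. A generalized notion is studied in [11]. For *one* stock with a continuous price, Czichowsky, Schachermayer and Yang [12] proved existence under the condition of no unbounded profit with bounded risk (NUPBR). Czichowsky, Peyre, Schachermayer and Yang [10] weakened this to Bender's *two-way crossing* condition [2], which fractional Brownian motion satisfies by a theorem of Peyre [20].

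Much less is known for several stocks. Following Loewenstein [19], Benedetti, Campi, Kallsen and Muhle-Karbe [3] proved existence when no asset, including cash, can be held short. Recently, Jeon, Kim and Oh [14] constructed a shadow price for an infinite-horizon consumption problem with two Black–Scholes stocks and constant relative risk aversion, under a nondegeneracy condition on the no-trade region. To our knowledge, the following questions have remained open when there are several stocks and borrowing and short sales are allowed:

1. Does a shadow price exist for continuous semimartingales satisfying NUPBR?
2. Does it exist in the fractional Black–Scholes model?
3. Is Bender's multidimensional condition, two-way crossing in every direction, sufficient?

We answer the first two questions affirmatively and the third negatively. The difference from the case of one stock is that an investor at the borrowing limit can keep one stock while gradually selling another. Such sales do not reduce the liquidation value, so the composition of the portfolio can be steered free of charge. Crossing must therefore be required of rebalanced portfolios as well as of constant ones. Theorem 2 shows that this is enough. We do not claim that the condition is necessary.

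Section 2 describes the model. In Section 3, we construct the marginal values of the assets in an arbitrary continuous bid–ask market, with no assumption on arbitrage. Section 4 contains the main theorem and its application to semimartingales. Fractional models are treated in Section 5, and the counterexample is given in Section 6. The appendices deal with the existence of optimal strategies and with two Gaussian estimates.

Throughout, $e_0,\dots,e_d$ is the standard basis of $\mathbf R^{d+1}$, $\langle\cdot,\cdot\rangle$ is the scalar product and $\theta s$ is the coordinatewise product of vectors $\theta$ and $s$. We set $\inf\varnothing=\infty$ and $\sup\varnothing=-\infty$.

**2. The model and the basic definitions.** Let $(\Omega,\mathcal F,(\mathcal F_t)_{0\le t\le T},\mathbb P)$ satisfy the usual conditions. We use Kabanov's model [15], with cash (asset $0$) and $d$ stocks. At time $t$, one unit of asset $j$ costs $\pi^{ij}_t$ units of asset $i$. The processes $\pi^{ij}$ are adapted, continuous and strictly positive, their initial values are deterministic, and
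$$\pi^{ii}=1,\qquad \pi^{ij}\le\pi^{ik}\pi^{kj}.$$
The *spread* and the *liquidation value* of a position $\xi\in\mathbf R^{d+1}$ are
$$\mathcal P_t\triangleq\{s: s^0=1,\ s^j\le\pi_t^{ij}s^i\text{ for all }i,j\},\qquad \ell_t(\xi)\triangleq\min_{s\in\mathcal P_t}\langle s,\xi\rangle .$$
The polytope $\mathcal P_t$ contains $(\pi_t^{0j})_j$, and its points satisfy $1/\pi_t^{j0}\le s^j\le\pi_t^{0j}$. Hence
$$|\ell_t(\xi)|\le\|\xi\|_t\triangleq\sum_i|\xi^i|\pi^{0i}_t.$$
We call $\xi$ *solvent* at $t$ if $\ell_t(\xi)\ge0$. By linear programming duality, there are $l^{ij}\ge0$, Borel functions of $(\pi_t,\xi)$, such that
$$\xi+\sum_{i\ne j} l^{ij}(e_j-\pi_t^{ij}e_i)=\ell_t(\xi)e_0 .$$
To *liquidate* $\xi$ means to make these exchanges.

If $s\in\mathcal P_t$, then $(\min_i s^i\pi_r^{ij})_j$ is a positive multiple of a point of $\mathcal P_r$. It is close to $s$, uniformly in $s$, when $r$ is close to $t$. It follows that $\ell_t(\xi)$ is jointly continuous in $(t,\xi)$.

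A *strategy* with initial capital $x>0$ is a process
$$\varphi_t=xe_0+\sum_{i\ne j}\int_{[0,t]}(e_j-\pi^{ij}_ue_i)\,dL^{ij}_u,\tag{1}$$
where the $L^{ij}$ are adapted, càdlàg and increasing, with $L_{0-}^{ij}=0$. We write $\varphi\in\mathcal A(x)$ if
$$V_t(\varphi)\triangleq\ell_t(\varphi_t)\ge0,\qquad 0\le t\le T.$$
An exchange cannot increase the liquidation value, so
$$V_{t-}(\varphi)=\ell_t(\varphi_{t-})\ge V_t(\varphi).\tag{2}$$

The utility function $U:(0,\infty)\to\mathbf R$ is strictly increasing, strictly concave and continuously differentiable, with $U'(0)=\infty$ and $U'(\infty)=0$. We set $U(0)\triangleq U(0+)$ and
$$u(x)\triangleq\sup_{\varphi\in\mathcal A(x)}\mathbb E[U(V_T(\varphi))].$$
An expectation is taken to be $-\infty$ if the negative part is not integrable. A strategy is *optimal* if it attains this supremum and $u(x)<\infty$.

For an $\mathbf R^{d+1}$-valued semimartingale $Z$, integration by parts gives
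$$\langle Z_t,\varphi_t\rangle=xZ^0_0+\int_0^t\varphi_{-}\,dZ-\sum_{i\ne j}\int_{[0,t]}(\pi^{ij}Z^i-Z^j)\,dL^{ij}.\tag{3}$$
If $Z$ takes values in the spread, the last sum is increasing. Frictionless trading at the price $Z$ then yields expected utility at least $u(x)$.

DEFINITION 1. A semimartingale $\widehat S$ with $\widehat S_t\in\mathcal P_t$ for all $t$ is a *shadow price* if
$$\sup\Big\{\mathbb E[U(X_T)]: X=x+\int H\,d\widehat S\ge0\Big\}=u(x),$$
where $H$ ranges over all predictable $\widehat S$-integrable processes.

Let $\widehat S$ be a shadow price and let $\widehat\varphi$ be an optimal strategy, with exchanges $\widehat L$. By (3) and the strict monotonicity of $U$,
$$\widehat S^j=\pi^{ij}\widehat S^i\qquad d\widehat L^{ij}\text{-a.e.}\tag{4}$$
Moreover, $\widehat\varphi_-$ is optimal in the frictionless market, with wealth $\langle\widehat S,\widehat\varphi\rangle$ and terminal wealth $V_T(\widehat\varphi)$.

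**3. Marginal values of the assets.** In this section, we fix an optimal strategy $\widehat\varphi\in\mathcal A(x)$ and denote
$$\widehat X\triangleq V_T(\widehat\varphi),\qquad Y\triangleq U'(\widehat X),\qquad M_t\triangleq\mathbb E[Y\widehat X|\mathcal F_t].$$
Lemma 1 will show that $M$ is a strictly positive martingale.

THEOREM 1. *There is a process $Z=(Z^0,\dots,Z^d)$, whose components are strictly positive càdlàg supermartingales, such that:*

1. *The process $\widehat S\triangleq Z/Z^0$ takes values in the spread and satisfies* (4).
2. *We have $Z^0_T=Y$, $\langle Z,\widehat\varphi\rangle=M$ and $xZ_0^0=M_0$.*
3. *In the Doob–Meyer decomposition $Z=N-A$, the measures $dA^i$ are carried by the set $\{t>0:V_{t-}(\widehat\varphi)=0\}$.*

*If $V(\widehat\varphi)>0$ on $[0,T]$ almost surely, then $Z$ is a local martingale and $\widehat S$ is a shadow price.*

For one stock, and under a local no-arbitrage condition, the last assertion is proved in [12]. Lemma 3 below extends an argument of that paper. As in [3, 19], we obtain $Z$ from the optimal strategy as a supergradient with respect to additional endowments. Finitely additive multipliers were used under transaction costs in [8].

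LEMMA 1. *We have $\widehat X>0$, the variables $Y$ and $Y\widehat X$ are integrable, and $\mathbb E[YV_T(\varphi)]\le\mathbb E[Y\widehat X]$ for all $\varphi\in\mathcal A(x)$.*

PROOF. Let $X\triangleq(1-\delta)V_T(\varphi)+\delta x$, where $0<\delta\le1$. As $\mathcal A(x)$ is convex and $\ell_T$ is concave, the quotients
$$\varepsilon^{-1}\big(U(\widehat X+\varepsilon(X-\widehat X))-U(\widehat X)\big),\qquad 0<\varepsilon\le1,$$
have nonpositive expectations. They dominate the integrable variable $U(\delta x)-U(\widehat X)$ and increase to $Y(X-\widehat X)$ as $\varepsilon\downarrow0$. This limit is therefore integrable, with a nonpositive mean.

Taking $\delta=1$, we find that $\widehat X>0$ and $Y|x-\widehat X|\in\mathbf L^1$. Since $Y$ is bounded on $\{x/2\le\widehat X\le2x\}$, it follows that $Y(1+\widehat X)\in\mathbf L^1$. Letting $\delta\downarrow0$ gives the inequality. □

Fix a countable dense set $\mathbb T\subset[0,T]$ that contains $0$ and $T$. A *continuation at* $r\in\mathbb T$ is a solvent process $\psi$ on $[r,T]$ that starts from an $\mathcal F_r$-measurable position and changes on $(r,T]$ by exchanges as in (1).

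LEMMA 2. *There is a process $Z$, with strictly positive càdlàg supermartingale components, such that $Z/Z^0$ takes values in the spread and item* 2 *of Theorem* 1 *holds. Moreover, $\langle Z,\psi\rangle$ is a supermartingale on $[r,T]$ for every continuation $\psi$ at $r$ with bounded $\psi_r$.*

PROOF. *Step* 1: *a linear price for endowments.* Let $\mathbf B_t$ be the space of $\mathcal F_t$-measurable vectors $\xi$ with $\|\xi\|_t\in\mathbf L^\infty$. An *endowment* is a family $\eta=(\eta_t)_{t\in\mathbb T}$, $\eta_t\in\mathbf B_t$, with finitely many nonzero terms. We write $[\xi]_t$ for the single payment $\xi$ at time $t$, and set $\iota\triangleq[e_0]_0$ and $y\triangleq\mathbb E[Y\widehat X]/x$.

Let $w(\eta)$ be the supremum of $\mathbb E[Y\ell_T(\varphi_T)]$ over the solvent processes of the form (1), with $xe_0$ replaced by $\sum_{r\le t}\eta_r$. The function $w$ is positively homogeneous and is superadditive on $\{w>-\infty\}$. By Lemma 1, $w(c\iota)=cy$ for $c>0$.

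Liquidating every payment on receipt, we see that $w(c\iota\pm\eta)\ge0$ for all $c\ge c_0$, where $c_0>0$ depends on $\eta$. For such $c$,
$$w(c\iota+\eta)\le w(c\iota+\eta)+w(c_0\iota-\eta)\le(c+c_0)y .$$
Consequently, the increasing limit
$$p(\eta)\triangleq\lim_{c\to\infty}\big(w(c\iota+\eta)-cy\big)$$
is finite. It is superadditive and positively homogeneous, it dominates $w$, and $p(\pm\iota)=\pm y$. By the Hahn–Banach theorem, there is a linear functional $\Lambda\ge p$. Necessarily $\Lambda(\iota)=y$.

Denote $\Lambda_t(\xi)\triangleq\Lambda([\xi]_t)$. Immediate liquidation shows that
$$\Lambda_t(\xi)\ge\mathbb E[Y\ell_t(\xi)]\ge0\qquad\text{for solvent }\xi\in\mathbf B_t.\tag{5}$$
Now let $\psi$ be a continuation at $r$, let $t>r$ belong to $\mathbb T$ and let $\Gamma\in\mathcal F_t$. If $\psi_r\in\mathbf B_r$ and $\psi_t1_\Gamma\in\mathbf B_t$, then
$$\Lambda_r(\psi_r)\ge\Lambda_t(\psi_t1_\Gamma).\tag{6}$$
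Indeed, one can receive $\psi_r$, follow $\psi$, deliver $\psi_t1_\Gamma$ and liquidate the rest. Thus $w([\psi_r]_r-[\psi_t1_\Gamma]_t)\ge0$.

*Step* 2: *the countably additive part.* By (5), each map $f\mapsto\Lambda_t(fe_i/\pi_t^{0i})$ is a positive functional on $\mathbf L^\infty(\mathcal F_t)$. By the Yosida–Hewitt theorem [21], such a functional is the sum of one given by an integrable density and one that vanishes on each member of an increasing sequence of sets exhausting $\Omega$. Hence there are an $\mathcal F_t$-measurable vector $\widetilde Z_t$, with $\widetilde Z^i_t/\pi_t^{0i}\in\mathbf L^1_+$, and sets $\Omega^t_n\in\mathcal F_t$, with $\Omega_n^t\uparrow\Omega$, such that
$$\Lambda_t(\xi1_{\Omega^t_n})=\mathbb E[\langle\widetilde Z_t,\xi\rangle1_{\Omega_n^t}],\qquad\xi\in\mathbf B_t .$$
For solvent $\xi\in\mathbf B_t$, apply (5) to $\xi1_{\Omega_n^t}$ and to $\xi-\xi1_{\Omega_n^t}$ and let $n\to\infty$. We obtain
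$$\mathbb E[Y\ell_t(\xi)]\le\mathbb E\langle\widetilde Z_t,\xi\rangle\le\Lambda_t(\xi).\tag{7}$$
Multiplying $\xi$ by indicators, we deduce that $\langle\widetilde Z_t,\xi\rangle\ge\mathbb E[Y|\mathcal F_t]\ell_t(\xi)$ for every solvent $\mathcal F_t$-measurable $\xi$. The choices $\xi=e_0$ and $\xi=\pi_t^{ij}e_i-e_j$ give
$$\widetilde Z^0_t\ge\mathbb E[Y|\mathcal F_t]>0,\qquad\widetilde Z_t/\widetilde Z_t^0\in\mathcal P_t .\tag{8}$$

Let $\psi$ be any continuation at $r$, and let $B\in\mathcal F_r$ be a subset of some $\Omega_n^r$ on which $\|\psi_r\|_r$ is bounded. With $\Gamma=\{\|\psi_t\|_t\le m\}$, (6) and (7) yield
$$\mathbb E[\langle\widetilde Z_r,\psi_r\rangle1_B]=\Lambda_r(\psi_r1_B)\ge\mathbb E[\langle\widetilde Z_t,\psi_t\rangle1_{B\cap\Gamma}].$$
Letting $m\to\infty$ and varying $B$, we get
$$\langle\widetilde Z_r,\psi_r\rangle\ge\mathbb E[\langle\widetilde Z_t,\psi_t\rangle|\mathcal F_r].\tag{9}$$
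Since $\pi_0$ is deterministic, $\widetilde Z_0$ is integrable. Taking $\psi\equiv e_i$, we see that each $\widetilde Z^i$ is a supermartingale on $\mathbb T$.

*Step* 3: *regularization.* By (7)–(9),
$$xy=\mathbb E[Y\widehat X]\le\mathbb E[\widetilde Z^0_T\widehat X]\le\mathbb E\langle\widetilde Z_T,\widehat\varphi_T\rangle\le\mathbb E\langle\widetilde Z_0,\widehat\varphi_0\rangle\le x\mathbb E[\widetilde Z_0^0]\le xy .$$
Equality holds throughout. Hence $\widetilde Z_T^0=Y$ and $\langle\widetilde Z,\widehat\varphi\rangle=M$ on $\mathbb T$.

Let $Z_t$ be the right limit of $\widetilde Z$ along $\mathbb T$ for $t<T$, and let $Z_T\triangleq\widetilde Z_T$. Passing to right limits preserves (8), the identity with $M$ and the supermartingale properties given by (9). Finally, $M_0=\langle Z_0,\widehat\varphi_0\rangle\le xZ_0^0$ and $\mathbb E[Z_0^0]\le y$, which forces $M_0=xZ_0^0$. □

Write $Z=N-A$, where $N$ is a local martingale and the $A^i$ are predictable and increasing, with $A_0=0$. Let $\bar A\triangleq\sum_iA^i$ and $a\triangleq dA/d\bar A$, so that $\sum_ia^i=1$.

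LEMMA 3. *Almost surely, for $d\bar A$-a.e. $t$, we have $\langle a_t,\xi\rangle\ge0$ whenever $\ell_t(\xi)\ge0$, and $\langle a_t,\xi\rangle>0$ whenever $\ell_t(\xi)>0$.*

PROOF. Fix $r\in\mathbb T$ and a rational vector $\xi$. Consider the continuation that, on $\{\ell_r(\xi)>0\}$, holds $\xi$ until $\ell(\xi)$ reaches zero and then liquidates it, and that holds nothing elsewhere. Stop it at
$$\tau(r,\xi)\triangleq\inf\{t\ge r:\ell_t(\xi)\le\ell_r(\xi)/2\}\wedge T .$$
By Lemma 2 and the uniqueness of the canonical decomposition, $\langle A,\xi\rangle$ is increasing on $[r,\tau(r,\xi)]$.

By continuity, every $t>0$ with $\ell_t(\xi)>0$ belongs to one of the countably many intervals $(r,\tau(r,\xi)]$. Thus, outside one $d\bar A$-null set, $\langle a_t,\xi\rangle\ge0$ for all rational $\xi$ with $\ell_t(\xi)>0$. These vectors are dense in $\{\ell_t\ge0\}$, which proves the first assertion. The second follows because $a_t\ne0$ and the set $\{\ell_t>0\}$ is open. □

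PROOF OF THEOREM 1. By (3) and Lemma 2,
$$\int_0^t\langle a,\widehat\varphi_-\rangle\,d\bar A+\sum_{i\ne j}\int_{[0,t]}(\pi^{ij}Z^i-Z^j)\,d\widehat L^{ij}=M_0-M_t+\int_0^t\widehat\varphi_-\,dN .$$
The terms on the left are nonnegative and increasing, by (2) and Lemmas 2 and 3. The right-hand side is a local martingale starting at zero. Hence every term on the left vanishes. This proves (4) and, by the strict inequality in Lemma 3, item 3.

If $V(\widehat\varphi)>0$, then $A=0$ by (2). Let $X=x+\int H\,d\widehat S\ge0$. The product $Z^0X$ is a nonnegative stochastic integral with respect to the local martingale $Z$, and hence a supermartingale [1]. Therefore $\mathbb E[YX_T]\le x\mathbb E[Z^0_0]=\mathbb E[Y\widehat X]$. By concavity,
$$\mathbb E[U(X_T)]\le\mathbb E[U(\widehat X)]+\mathbb E[Y(X_T-\widehat X)]\le u(x).\qquad\square$$

**4. Two-way crossing and the existence of shadow prices.** From now on, the costs are constant proportions of the prices. Let $S^1,\dots,S^d$ be continuous, adapted and strictly positive processes with deterministic initial values, and let $S^0\equiv1$.

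ASSUMPTION 1. We have $\pi^{ij}=\kappa^{ij}S^j/S^i$, where the positive constants $\kappa^{ij}$ satisfy $\kappa^{ii}=1$ and $\kappa^{ij}\le\kappa^{ik}\kappa^{kj}$, with strict inequality if $k\notin\{0,i,j\}$.

In words, a detour through a stock is always costly. This includes the usual model in which every stock has a positive spread and all trades pass through cash, that is, $\kappa^{ij}=\kappa^{i0}\kappa^{0j}$ for $i\ne j$.

Let $\tau\le T$ be a stopping time, and let $h=(h^1,\dots,h^d)$ be an adapted càdlàg process of finite variation on $[\tau,T]$. Its *gain* is defined pathwise by
$$G_t\triangleq\sum_{i=1}^d\Big(h^i_\tau(S^i_t-S^i_\tau)+\int_{(\tau,t]}(S^i_t-S^i_u)\,dh^i_u\Big).\tag{10}$$
If $S$ is a semimartingale, this is the Itô integral of $h_-$. We say that $G$ *crosses both ways* if
$$\inf\{t>\tau:G_t>0\}=\inf\{t>\tau:G_t<0\}\qquad\text{a.s.}$$

DEFINITION 2. The process $h$ is a *partial rebalancing* at $\tau$ if the following hold on $\{\tau<T\}$:

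1. If $h^i_\tau=0$, then $h^i\equiv0$.
2. There is an $\mathcal F_\tau$-measurable set $J\subset\{1,\dots,d\}$ such that
$$\sum_{i\in J}h^i_\tau S^i_\tau\ne0\qquad\text{and}\qquad\sum_{i\in J}S^i\,dh^i=0\ \text{ on }(\tau,T].$$

Thus no new position is opened, and some group of stocks with nonzero net value neither receives nor releases funds.

ASSUMPTION 2. For every stopping time $\tau\le T$, the gain of every partial rebalancing at $\tau$ crosses both ways.

This condition involves neither the costs nor the utility function. Bender's condition ([2], Definition 3.1) asks the same only of processes $h\ne0$ that are constant in time. For $d=1$ these are the only partial rebalancings, so the next theorem contains the existence theorem of [10].

THEOREM 2. *Let Assumptions* 1 *and* 2 *hold. Then:*

1. *Every optimal strategy $\widehat\varphi$ satisfies $V(\widehat\varphi)>0$ on $[0,T]$. The process $Z$ of Theorem* 1 *is a local martingale, and $Z/Z^0$ is a shadow price.*
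2. *If*
$$\lim_{z\to\infty}u(z)/z=0,\tag{11}$$
*then an optimal strategy and a shadow price exist for every $x>0$.*

REMARK 1. Condition (11) holds under the hypotheses used in [10, 12], namely that $u$ is finite and the asymptotic elasticity of $U$ is less than one. This is clear if $U$ is bounded above. Otherwise, [17], Lemma 6.3, gives $\gamma<1$ and $z_0$ such that $U(cz)\le c^\gamma U(z)$ for $c\ge1$ and $z\ge z_0$. Hence $u(cx)\le c^\gamma u(x+z_0)$.

Under Assumption 1, $\mathcal P_t=\{\theta S_t:\theta\in\Theta\}$, where
$$\Theta\triangleq\{\theta:\theta^0=1,\ \theta^j\le\kappa^{ij}\theta^i\text{ for all }i,j\}.$$
We call a pair $(i,j)$, $i\ne j$, *tight* for $\theta$ if $\theta^j=\kappa^{ij}\theta^i$.

LEMMA 4. *Let Assumption* 1 *hold, let $\theta\in\Theta$ and let $I\subset\{1,\dots,d\}$. There is a point of $\Theta$ that agrees with $\theta$ outside $I$ and has no tight pair with an index in $I$.*

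PROOF. Let $k\in I$. For $i,j\ne k$, we have $\theta^j\le\kappa^{ij}\theta^i<\kappa^{ik}\kappa^{kj}\theta^i$. We may therefore replace $\theta^k$ by a number strictly between $\max_{j\ne k}\theta^j/\kappa^{kj}$ and $\min_{i\ne k}\kappa^{ik}\theta^i$. All inequalities involving $k$ become strict, and the others do not change. Repeat this for each $k\in I$. □

As in [10], we use the dual process to restrict the trades made just after the liquidation value vanishes. With several stocks, some exchanges remain both possible and free of charge. We show that they form a partial rebalancing.

PROOF OF THEOREM 2. Item 2 follows from item 1 and Theorem A.1. For item 1, it suffices by Theorem 1 to show that $V\triangleq V(\widehat\varphi)$ does not vanish. Define
$$\sigma\triangleq\inf\{t:V_t=0\},\qquad\tau\triangleq\inf\{t>\sigma:V_t>0\}\wedge T,$$
and suppose that $\{\sigma<\infty\}$ has positive probability. On this set, $V_\tau=0$ by right-continuity and (2). Since $V_T>0$, the set coincides with $\{\tau<T\}$, and on it $V$ takes positive values arbitrarily soon after $\tau$. We work on this set.

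*Step* 1: *liquidation prices and marginal values.* Choose a vertex of $\Theta$ that minimizes $\langle\theta S_\tau,\widehat\varphi_\tau\rangle$, and apply Lemma 4 with $I=\{k\ge1:\widehat\varphi^k_\tau=0\}$. There are finitely many vertices and sets $I$. We thus obtain an $\mathcal F_\tau$-measurable $\theta\in\Theta$ such that $\langle\theta S_\tau,\widehat\varphi_\tau\rangle=0$ and no tight pair has an index in $I$. Denote
$$b^i\triangleq\theta^iS^i_\tau\widehat\varphi^i_\tau,\qquad q^i\triangleq\frac{\widehat S^i_\tau}{\theta^iS^i_\tau},\qquad0\le i\le d .$$
Then $q^0=1$, $\sum_ib^i=0$ and $\sum_iq^ib^i=M_\tau/Z^0_\tau>0$. Hence $\sum_i(q^i-1)b^i>0$. It follows that some level set $J=\{i:q^i=c\}$, with $c\ne1$, satisfies
$$0\notin J,\qquad\sum_{i\in J}b^i\ne0 .\tag{12}$$
We take the first such set in a fixed ordering, so that $J$ is $\mathcal F_\tau$-measurable.

*Step* 2: *three kinds of exchanges.* Call a pair $(i,j)$, $i\ne j$,

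- *costly* if it is not tight for $\theta$;
- *idle* if it is tight and $q^i\ne q^j$;
- *free* if it is tight and $q^i=q^j$.

For an idle pair,
$$\widehat S^j_\tau-\pi^{ij}_\tau\widehat S^i_\tau=(q^j-q^i)\theta^jS^j_\tau\ne0 .$$
By right-continuity and (4), $\widehat L^{ij}$ is constant on a right neighborhood of $\tau$. For a costly pair, as $u,t\downarrow\tau$,
$$\theta^jS^j_t-\pi^{ij}_u\theta^iS^i_t\to(\theta^j-\kappa^{ij}\theta^i)S^j_\tau<0 .$$
Hence, for every pair that is not free and all $t$ sufficiently close to $\tau$,
$$\int_{(\tau,t]}\langle\theta S_t,e_j-\pi_u^{ij}e_i\rangle\,d\widehat L^{ij}_u\le0 .\tag{13}$$

*Step* 3: *the free exchanges.* For $t\in[\tau,T]$, define
$$\psi_t\triangleq\widehat\varphi_\tau+\sum_{(i,j)\text{ free}}\int_{(\tau,t]}(e_j-\pi^{ij}_ue_i)\,d\widehat L^{ij}_u,\qquad h\triangleq\theta\psi .$$
A free pair $(i,j)$ contributes $\theta^jS^j\,d\widehat L^{ij}$ to $S^j\,dh^j$ and, being tight, the opposite amount to $S^i\,dh^i$. Its indices are either both in $J$ or both outside $J$. Therefore
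$$\sum_{i=0}^dS^i\,dh^i=0,\qquad\sum_{i\in J}S^i\,dh^i=0 .\tag{14}$$
No free pair has an index in $I$, so $h^i\equiv0$ for $i\in I$. Together with (12), this shows that $(h^1,\dots,h^d)$ is a partial rebalancing at $\tau$.

Let $G$ be its gain. The first identity in (14) and $\langle S_\tau,h_\tau\rangle=0$ give $G_t=\langle S_t,h_t\rangle=\langle\theta S_t,\psi_t\rangle$. By (13), for all $t$ sufficiently close to $\tau$,
$$0\le V_t\le\langle\theta S_t,\widehat\varphi_t\rangle\le G_t .$$
Thus $G$ is nonnegative on a right neighborhood of $\tau$ and takes positive values arbitrarily soon after $\tau$. This contradicts Assumption 2. □

We can now answer the first question of the Introduction. Recall that $S$ satisfies NUPBR if the terminal values of the nonnegative processes $1+\int H\,dS$ are bounded in probability.

COROLLARY 1. *Let $S$ be a continuous semimartingale satisfying NUPBR, and let Assumption* 1 *and* (11) *hold. Then an optimal strategy and a shadow price exist for every $x>0$.*

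PROOF. By [6], Théorème 2.9, there is a strictly positive local martingale $D$ such that $DS$ is a local martingale. Let $G$ be a gain process as in (10), extended by zero before $\tau$. Then $DG$ is a local martingale. Stopped at $\inf\{t>\tau:G_t<0\}$, it is nonnegative and starts at zero, so it vanishes. The same holds for $-G$. Hence $G$ crosses both ways, and Theorem 2 applies. □

**5. The fractional Black–Scholes model with several stocks.** Let $W$ be a two-sided $d$-dimensional Brownian motion with a nonsingular correlation matrix. For $H_i\in(0,1)$, $\sigma_i>0$ and $\mu_i\in\mathbf R$, define
$$B^i_t\triangleq c_i\int_{-\infty}^t\big((t-v)^{H_i-1/2}-(-v)_+^{H_i-1/2}\big)\,dW^i_v,\qquad S^i_t\triangleq S^i_0e^{\mu_it+\sigma_iB^i_t}.\tag{15}$$
The constant $c_i$ makes $B^i$ a standard fractional Brownian motion. Let $(\mathcal G_t)$ be the augmented filtration of $W$. The investor may use any filtration, satisfying the usual conditions, to which $S$ is adapted and for which $\mathcal F_t\subset\mathcal G_t$.

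THEOREM 3. *Let $S$ be given by* (15) *and let Assumption* 1 *hold. Then Assumption* 2 *and condition* (11) *are satisfied. Hence an optimal strategy and a shadow price exist for every utility function $U$ and every $x>0$.*

No condition on the asymptotic elasticity is needed here.

Two-way crossing of each stock does not suffice for the proof. We need all stocks to move in prescribed directions at the same time, each by an amount comparable to its own oscillation. For a stopping time $\tau\le T$, define the rescaled increments
$$X^{k,i}_u\triangleq2^{kH_i}\big(B^i_{\tau+2^{-k}u}-B^i_\tau\big),\qquad0\le u\le1,$$
and let $\|X^k\|\triangleq\max_{i,u}|X^{k,i}_u|$.

LEMMA 5. *Almost surely, for every $\varepsilon\in\{-1,1\}^d$, there is a sequence of integers $k\to\infty$ along which $\|X^k\|$ is bounded and $\varepsilon_iX^{k,i}_1\ge1$ for all $i$.*

We follow the plan of Peyre [20], which is to separate the influence of the past from the new noise and to control the former on many scales.

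PROOF. After integration by parts, the integral in (15) is defined pathwise and can be split at $\tau$, as in [20]. This gives $X^k=D^k+R^k$, where $D^k$ is $\mathcal G_\tau$-measurable and
$$R^{k,i}_u=c_i\int_0^u(u-v)^{H_i-1/2}\,dW^{k,i}_v,\qquad W^k_v\triangleq2^{k/2}(W_{\tau+2^{-k}v}-W_\tau).$$
The sequence $(R^k)$ is independent of $\mathcal G_\tau$. Its terms have the law of one continuous Gaussian process $R$. The vector $R_1$ is nondegenerate, because the correlation matrix of $W$ is nonsingular.

By Lemma B.1 and since $\mathbb E\|R\|<\infty$, the averages $n^{-1}\sum_{k=1}^n\|D^k\|$ are bounded in $\mathbf L^1$. Fatou's lemma yields
$$\liminf_{k\to\infty}\|D^k\|<\infty\qquad\text{a.s.}\tag{16}$$

Fix $\varepsilon$ and an integer $m$. For some $m'$, the set of paths
$$\Gamma\triangleq\{f:\|f\|\le m',\ \varepsilon_if^i_1\ge m+1\text{ for all }i\}$$
satisfies $\mathbb P(R\in\Gamma)>0$. Let $\mathcal K$ be a deterministic infinite set of positive integers. The event that $R^k\in\Gamma$ for infinitely many $k\in\mathcal K$ has probability at least $\mathbb P(R\in\Gamma)$. It belongs to the germ $\sigma$-field of $W_{\tau+\cdot}-W_\tau$, so it has probability one by Blumenthal's law.

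By independence, the same conclusion holds for $\mathcal K=\{k:\|D^k\|\le m\}$ on the event that this set is infinite. By (16), these events exhaust $\Omega$ as $m\to\infty$. It remains to note that $\|D^k\|\le m$ and $R^k\in\Gamma$ imply $\|X^k\|\le m+m'$ and $\varepsilon_iX_1^{k,i}\ge1$. □

PROOF OF THEOREM 3. Let $h$ be a partial rebalancing at $\tau$, and work on $\{\tau<T\}$. Along a sequence given by Lemma 5,
$$S^i_{\tau+2^{-k}u}-S^i_\tau=\sigma_iS^i_\tau2^{-kH_i}\big(X^{k,i}_u+o(1)\big),$$
uniformly in $u\in[0,1]$. The variation of $h$ on $(\tau,\tau+2^{-k}]$ tends to zero. By (10) and the first property in Definition 2,
$$G_{\tau+2^{-k}}=\sum_{i:\,h^i_\tau\ne0}\sigma_iS^i_\tau2^{-kH_i}\big(h^i_\tau X^{k,i}_1+o(1)\big).$$
By the second property, the sum is not empty. If $\varepsilon_i=\operatorname{sign}h^i_\tau$ for these indices, all terms are eventually positive. With the opposite signs, all are eventually negative. This proves Assumption 2.

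Let $c$, $\delta$ and $K$ be as in Lemma A.1. If $K>dm$, then some $\log S^i$ moves by $\delta$ on each of $m$ nonoverlapping intervals. The absolute increments of $B^i$ over these intervals add up to at least $(m\delta-|\mu_i|T)/\sigma_i$. By Lemma B.2, $\mathbb P(K>dm)$ decays faster than any exponential in $m$, so $\mathbb E[c^K]<\infty$. Lemma A.1 and Jensen's inequality give $u(z)\le U(z\mathbb E[c^K])$. As $u\ge U$ and $U'(\infty)=0$, (11) follows. □

**6. A counterexample with two stocks.** Let $d=2$, $\kappa^{10}=\kappa^{20}=1$ and $\kappa^{ij}=1+\lambda$ for the other pairs $i\ne j$. The bid prices are then $S^i$, the ask prices are $(1+\lambda)S^i$, and Assumption 1 holds. In this section, we write $S=(S^1,S^2)$.

THEOREM 4. *For every $\lambda\in(0,1/100]$, there is a continuous semimartingale $S$ with values in $[1/2,2]^2$ such that:*

1. *For every stopping time $\tau\le T$ and every $\mathcal F_\tau$-measurable vector $h\ne0$, the process $\langle h,S-S_\tau\rangle$ crosses both ways.*
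2. *The spread contains a process that is a martingale under an equivalent probability measure.*
3. *For $U=\log$, there is an optimal strategy, but there is no shadow price.*

PROOF. *The prices.* Let $T=3$ and $(t_1,\dots,t_5)=(0,0,1,2,2)$. Under a measure $\mathbb Q$, let $W^1,\dots,W^5$ be independent processes, where $W^k$ starts at zero, is a Brownian motion on $[t_k,t_k+1]$ and is constant before and after. We use their augmented filtration. The martingales
$$\xi^k_t\triangleq\mathbb E_{\mathbb Q}[\operatorname{sign}W^k_3|\mathcal F_t]$$
are continuous and bounded by one. On $[t_k,t_k+1)$, we have $\xi_t^k=2\Phi(W^k_t/\sqrt{t_k+1-t})-1$, where $\Phi$ is the normal distribution function. On this interval the volatility of $\xi^k$ is continuous and strictly positive.

On $[0,1]$, let
$$P^i_t\triangleq1+\lambda\xi^i_t,\qquad S^1_t\triangleq\frac{P^1_t}{1+\lambda(1-t)},\qquad S^2_t\triangleq\frac{P^2_t}{1+\lambda(1-5t/6)} .$$
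Both bid prices lie in $[1-2\lambda,1+\lambda]$. We take $x=5\lambda$, which is no restriction for logarithmic utility, and set
$$v\triangleq x-2+S^1_1+S^2_1\in[\lambda,7\lambda],\qquad D\triangleq P^2_1-S^2_1=\lambda S^2_1/6 .$$
On $[1,2]$, let
$$S^1_t\triangleq S^1_1+v\int_1^tu\,d\xi^3_u,\qquad S^2_t\triangleq S^2_1 .$$
Denote $E\triangleq\{\xi^3_2=-1\}$, $\zeta\triangleq1-\frac131_E$ and $\delta\triangleq D/\zeta$. On $[2,3]$, let
$$S^1_t\triangleq S^1_2+\lambda\int_2^tu\,d\xi^4_u,\qquad S^2_t\triangleq S^2_1-\lambda\xi^4_t+R_t,\qquad R_t\triangleq\delta(t-2)^2(1+\xi^5_t/2).$$
By integration by parts, the two stochastic integrals are bounded in absolute value by $3$ and $4$. Also, $0\le R\le3\delta/2\le3\lambda S^2_1/8$. Hence $S$ stays in $[1/2,2]^2$, and
$$3\delta/2\le\lambda S_t^2,\qquad2\le t\le3.\tag{17}$$

*Two-way crossing.* Suppose that, as $t\downarrow\tau$, a process equals $N_t+O(r_t)$, where $r_t>0$ for $t>\tau$ and $N$ is a continuous local martingale with $N_\tau=0$ and $\liminf\langle N\rangle_t/r_t^2>0$. By time change and the law of the iterated logarithm, the process takes both signs immediately after $\tau$.

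If $\tau<1$ or $2<\tau<3$, this applies to $\langle h,S-S_\tau\rangle$ with $r_t=t-\tau$, because $S$ has a continuous drift and a continuous nonsingular diffusion matrix near $\tau$. It also applies if $1\le\tau<2$ and $h^1\ne0$. If $1\le\tau<2$ and $h^1=0$, the process vanishes up to time $2$, and we are in the case $\tau=2$. In that case,
$$\langle h,S_t-S_2\rangle=\lambda\int_2^t(h^1u-h^2)\,d\xi^4_u+h^2R_t .$$
The integrand is a nonzero affine function, so the quadratic variation of the integral is at least of order $(t-2)^3$. We may take $r_t=(t-2)^2$. This proves item 1.

*The optimal strategy.* Let $\widehat\varphi$ buy one share of each stock at time $0$, keep the second stock, and sell the first so as to hold $1/t$ shares for $t\in[1,3]$. These sales do not change the liquidation value $V=V(\widehat\varphi)$. Thus
$$V\ge\lambda\ \text{ on }[0,1],\qquad V=v(1+\xi^3)\ \text{ on }[1,2],\qquad V=V_2+R\ \text{ on }[2,3].$$
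In particular, $\widehat\varphi\in\mathcal A(x)$ and $V_2=0$ on $E$. The variable $\widehat X\triangleq V_3$ is bounded and bounded away from zero. Since $\mathbb E_{\mathbb Q}[\zeta\widehat X]=\mathbb E_{\mathbb Q}[v+D]=x$, we can define the investor's measure by
$$d\mathbb P/d\mathbb Q\triangleq\zeta\widehat X/x .$$

Extend $P$ by setting $P^1=S^1$ on $[1,3]$, $P^2=S^2_1+D$ on $[1,2)$, and
$$P^2_t\triangleq\mathbb E_{\mathbb Q}[S^2_3|\mathcal F_t]=S^2_t+\delta\big(1-(t-2)^2\big)(1+\xi^5_t/2),\qquad2\le t\le3 .$$
By (17), $(1,P)$ lies in the spread. Let $Z=(1,P)$ on $[0,2)$ and $Z=\zeta(1,P)$ on $[2,3]$. This process is a continuous $\mathbb Q$-martingale plus the single jump
$$\Delta Z_2=-(1-\zeta)(1,S_2).$$
For $\varphi\in\mathcal A(x)$, we have $\langle\Delta Z_2,\varphi_{2-}\rangle\le0$. By (3), $\langle Z,\varphi\rangle$ is a nonnegative $\mathbb Q$-supermartingale. Therefore
$$\mathbb E[V_3(\varphi)/\widehat X]=\mathbb E_{\mathbb Q}[\zeta V_3(\varphi)]/x\le1,$$
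and $\widehat\varphi$ is optimal by Jensen's inequality.

*A martingale in the spread.* Under $\mathbb Q$, the variable $\xi^5_{5/2}$ is uniform on $(-1,1)$. Define
$$d\mathbb Q'/d\mathbb Q\triangleq1_{E^c}+\tfrac5{16}(1-\xi^5_{5/2})^41_E .$$
On $E$, the new conditional mean of $\xi^5_{5/2}$ given $\mathcal F_2$ is $-2/3$. Hence $\mathbb E_{\mathbb Q'}[R_3|\mathcal F_2]=D$ everywhere. It follows that the martingale $P'_t\triangleq\mathbb E_{\mathbb Q'}[S_3|\mathcal F_t]$ agrees with $P$ outside $[2,5/2)$. On that interval, its first component is $S^1$, and its second exceeds $S^2_t$ by
$$\mathbb E_{\mathbb Q'}[R_3|\mathcal F_t]-R_t\in[\delta/2-3\delta/8,\ 3\delta/2].$$
By (17), this proves item 2.

*Absence of a shadow price.* Suppose that $\widehat S$ is a shadow price. By (4) and right-continuity, $\widehat S^1=S^1$ on $[1,3)$. The optimal frictionless wealth $X=\langle\widehat S,\widehat\varphi\rangle$ is bounded, $X_3=\widehat X$, and
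$$X=V+D'\ \text{ on }[1,3),\qquad\text{where }D'\triangleq\widehat S^2-S^2\ge0 .$$
Let $G=\int H\,d\widehat S$ be bounded and such that $X+\varepsilon G\ge0$ for all small $|\varepsilon|$. Differentiating the expected utility at $\varepsilon=0$ gives
$$\mathbb E_{\mathbb Q}[\zeta G_3]=x\mathbb E[G_3/\widehat X]=0 .\tag{18}$$

Let $2<t<3$ and $\Gamma\in\mathcal F_t$. On $[t,3]$, the process $X\ge V$ is bounded away from zero. We may thus use (18) with $G=1_\Gamma(X-X_t)1_{(t,3]}$. Since $\zeta$ is $\mathcal F_2$-measurable, we obtain
$$X_t=\mathbb E_{\mathbb Q}[\widehat X|\mathcal F_t]=V_2+\delta(1+\xi^5_t/2).$$
Letting $t\downarrow2$ shows that $D'_2=\delta$.

On $[1,2]$, $D'$ is a bounded semimartingale and $W^3$ is the only new noise. By martingale representation under $\mathbb Q$,
$$D'=D'_1+\int_1^\cdot\eta\,dS^1+C,$$
where $C$ is predictable and of finite variation, with $C_1=0$. Choose a predictable $H$ with values $\pm1$ such that $H\,dC=|dC|$. As $S^2$ is constant on $[1,2]$, the frictionless portfolio $(-H\eta,H)$ earns $\int|dC|$ on this interval. Adding it to the optimal portfolio would raise the expected utility unless $C=0$. Hence $D'$ is a bounded $\mathbb Q$-martingale on $[1,2]$, with terminal value $\delta\ge D$.

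We have shown that $X\ge D/2\ge\lambda/24$ on $[1,3]$. Therefore (18) applies to $G=\xi^3$, which is the gain from holding $1/(vt)$ shares of the first stock during $(1,2]$. But
$$\mathbb E_{\mathbb Q}[\zeta\xi^3_3]=\tfrac12-\tfrac13\ne0 .$$
This contradiction proves item 3. □

REMARK 2. Assumption 2 fails in this market at $\tau=2$. The portfolio $h_t=(1/t,1)$ is a partial rebalancing with $J=\{2\}$, and its gain is the positive process $R$. For every constant portfolio, this gain is hidden by the fluctuations of $\xi^4$.

## APPENDIX A: EXISTENCE OF OPTIMAL STRATEGIES

The solvency constraint bounds both wealth and trading volume by the number of price fluctuations. For one stock, a bound of this kind on wealth is used in [10].

LEMMA A.1. *Under Assumption* 1, *there are constants $\delta>0$ and $c>1$ with the following property. Let $\tau_0=0$,*
$$\tau_{n+1}\triangleq\inf\{t>\tau_n:\max_i|\log(S^i_t/S^i_{\tau_n})|\ge\delta\}\wedge T,$$
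*and $K\triangleq\min\{n:\tau_n=T\}$. Then $V_T(\varphi)\le xc^K$ for all $\varphi\in\mathcal A(x)$. Moreover, $\sum L^{ij}_T$ is bounded by a finite random variable that does not depend on $\varphi$.*

PROOF. By Lemma 4, there are $\theta\in\Theta$ and $\delta>0$ such that $e^{3\delta}\theta^j\le\kappa^{ij}\theta^i$ for $i\ne j$. By continuity, $K<\infty$. The vectors $s_n\triangleq\theta S_{\tau_n}$ satisfy
$$\pi^{ij}_ts^i_n\ge e^\delta s^j_n,\qquad i\ne j,\quad\tau_n\le t\le\tau_{n+1}.\tag{19}$$
Let $c\triangleq e^{2\delta}/(e^\delta-1)$ and $z\triangleq cs_n-s_{n+1}$. Then $z^i\ge(c-e^\delta)s^i_n>0$ and, for $i\ne j$,
$$\pi^{ij}_{\tau_{n+1}}z^i\ge(c-e^\delta)e^\delta s^j_n=cs^j_n\ge z^j .$$
Hence $z$ is a positive multiple of a point of $\mathcal P_{\tau_{n+1}}$, and $\langle z,\varphi_{\tau_{n+1}}\rangle\ge0$.

Set $w_0\triangleq x$ and $I_0\triangleq[0,\tau_1]$. For $n\ge1$, set $w_n\triangleq\langle s_n,\varphi_{\tau_n}\rangle$ and $I_n\triangleq(\tau_n,\tau_{n+1}]$. The last inequality and (19) give
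$$0\le\frac{w_{n+1}}c\le\langle s_n,\varphi_{\tau_{n+1}}\rangle\le w_n-(e^\delta-1)\sum_{i\ne j}s^j_n\int_{I_n}dL^{ij}.$$
Thus $w_n\le xc^n$. Since $V_T(\varphi)\le w_K$, both assertions follow. □

The next proof combines the convex compactness method of [5, 13] with a uniform integrability argument from [18].

THEOREM A.1. *Under Assumption* 1 *and* (11), *an optimal strategy exists for every $x>0$.*

PROOF. By (11), $u$ is finite. Take a maximizing sequence $\varphi^n$, with exchanges $L^n$. The bound in Lemma A.1 is square integrable under some equivalent measure. Passing to forward convex combinations, which remain maximizing, we may therefore assume that $L^n_t$ converges almost surely for every $t\in\mathbb T$.

Let $L$ be the right-continuous regularization of the limit, with the value at $T$ unchanged, and define $\varphi$ by (1). The measures $dL^n$ converge weakly to $dL$. Hence $\varphi^n_t\to\varphi_t$ at $T$ and at every point of $(0,T)$ where $L$ is continuous. By right-continuity, $\varphi\in\mathcal A(x)$. Also, $X_n\triangleq V_T(\varphi^n)\to V_T(\varphi)$. By Fatou's lemma, it remains to show that the sequence $U^+(X_n)$ is uniformly integrable.

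Adding a constant to $U$, assume that $U(x)>0$. The sequence is bounded in $\mathbf L^1$ by $u(2x)$. If it were not uniformly integrable, there would be $\alpha>0$, a subsequence and disjoint sets $\Gamma_k$ such that $\mathbb E[U^+(X_{n_k})1_{\Gamma_k}]\ge\alpha$. Then
$$u((m+1)x)\ge\mathbb E\Big[U\Big(x+\sum_{k=1}^mX_{n_k}\Big)\Big]\ge m\alpha,$$
contrary to (11). □

## APPENDIX B: TWO ESTIMATES FOR FRACTIONAL BROWNIAN MOTION

Let $B$ be a standard fractional Brownian motion with index $H$. We use the Gaussian concentration inequality ([4], Chapter 5): if $F$ is the almost surely finite supremum of a separable centered Gaussian family with variances at most $v$, then
$$\mathbb E[e^{a(F-\mathbb E[F])}]\le e^{a^2v/2},\qquad a\ge0.\tag{20}$$
Below, $C$ denotes constants that depend only on $H$ and $T$.

LEMMA B.1. *Let $N_k(t)\triangleq2^{kH}\sup_{0\le u\le2^{-k}}|B_{t+u}-B_t|$. Then*
$$\mathbb E\Big[\sup_{0\le t\le T}\sum_{k=1}^nN_k(t)\Big]\le Cn,\qquad n\ge1 .$$

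PROOF. Let $F(t)\triangleq\sum_{k=0}^{n-1}N_k(t)$. Its law does not depend on $t$, and its mean is $n\mathbb E[N_0(0)]$ by scaling. The variable $F(0)$ is the supremum of the sums
$$\sum_{k<n}\pm2^{kH}B_{u_k},\qquad 0\le u_k\le2^{-k}.$$
For $0\le u\le1$ and $0\le u'\le r\le1$,
$$|\mathbb E[B_uB_{u'}]|=\tfrac12\big|u^{2H}+(u')^{2H}-|u-u'|^{2H}\big|\le2r^{\min(2H,1)} .$$
By scaling, the covariance of the $j$th and $k$th terms is at most $2\cdot2^{-|j-k|\min(H,1-H)}$ in absolute value. The variances of the sums are thus at most $Cn$, and (20) gives $\mathbb E[e^{F(t)}]\le e^{Cn}$.

The grid $2^{-n}\mathbf Z\cap[0,T]$ has at most $2^nT+1$ points. By Jensen's inequality, the maximum of $F$ over this grid has mean at most $\log((2^nT+1)e^{Cn})$, which is of order $n$. Finally, if $t'$ is the last grid point not exceeding $t$, then $N_k(t)\le4N_{k-1}(t')$ for $1\le k\le n$. □

The second estimate is a weak form of the fluctuation bound in [10]. We include a short proof.

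LEMMA B.2. *Let $F_m$ be the supremum of $\sum_{k=1}^m|B_{t_k}-B_{s_k}|$ over all families of $m$ nonoverlapping intervals $[s_k,t_k]\subset[0,T]$. Then, for every $a>0$,*
$$\lim_{m\to\infty}m^{-1}\log\mathbb P(F_m\ge am)=-\infty .$$

PROOF. The Hölder constant of $B$ of order $H/2$ is integrable, so $\mathbb E[F_m]\le Cm^{1-H/2}=o(m)$. Let $v_m$ be the supremum of the variances of the sums $\sum_k\pm(B_{t_k}-B_{s_k})$. To bound it, complete the intervals to a partition of $[0,T]$.

If $H\ge1/2$, the increments over the partition have nonnegative covariances, and $v_m\le T^{2H}$. If $H<1/2$, distinct increments have nonpositive covariances, while each has a nonnegative covariance with their sum $B_T$. The absolute values in each row of the covariance matrix then add up to at most twice the diagonal entry. Hence
$$v_m\le2\sup\sum_{k=1}^m(t_k-s_k)^{2H}\le2T^{2H}m^{1-2H}.$$
In both cases, $v_m=o(m)$. For large $m$, (20) gives $\mathbb P(F_m\ge am)\le\exp(-a^2m^2/(8v_m))$, and the result follows. □
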